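\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\lv}{\mathfrak{l}}
\newcommand{\kl}{\kappa_{\rm loc}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\str}{\operatorname{str}}

\begin{document}

\begin{center}
{\bf\Large Necessary and sufficient conditions for supersymmetry in Drinfeld-Sokolov reduction}\\[3mm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Delduc and Gallot built supersymmetric Drinfeld-Sokolov hierarchies under the assumption that the semisimple element is the square of an odd element. We determine all local polynomial symmetries of the generalized Drinfeld-Sokolov hierarchies attached to simple Lie superalgebras. For basic classical superalgebras, this yields a necessary and sufficient condition for $N$-extended supersymmetry. The condition of Delduc and Gallot is necessary, and it becomes sufficient when finitely many potentials are adjoined. A local hierarchy has $N\le 4$, and $N\le 2$ unless the superalgebra is $psl(n|n)$. Examples with $N=1,2,3,4$ are given.
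\end{abstract}

\section{Introduction}

Many supersymmetric integrable equations are known to fit into the Drinfeld-Sokolov (DS) scheme \cite{DS,GHM,DFG}. Its input is a graded loop superalgebra $\A$, a splitting $\A=\alpha\oplus\beta$, and a semisimple element $\Lambda$, whose centralizer we call $\K$. Extending work of Inami and Kanno \cite{IK}, Delduc and Gallot \cite{DG} showed that a hierarchy can be written in superspace whenever $\Lambda=\Psi^2$ with $\Psi$ odd and graded. Madsen and Miramontes \cite{MM} attached a flow, in general non-local, to each element of $\K^{\ge0}$, and proved that it is local if the element normalizes $\K^{<0}$. Extended supersymmetries, sometimes local and sometimes not, were then found in many models \cite{AGZ,AGYZ,AGC,Sch,HM}. These are all existence results. They do not tell whether a hierarchy may be supersymmetric for some other reason, whether the non-local terms can be avoided, or how many supersymmetries are possible.

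We answer these questions by computing the whole algebra of local symmetries (Theorem A). For a basic classical superalgebra, the hierarchy turns out to have $N$ supersymmetries if and only if there are odd elements $\Psi_1,\dots,\Psi_N$ of $\alpha$ with
\[
[\Psi_i,\Psi_j]=2\delta_{ij}\Lambda,\qquad [\Psi_i,\K\cap\beta]\subset\K\cap\beta
\]
(Theorem B). No Lax form is assumed for the supersymmetry. For the data of \cite{DG} and graded $\Psi_i$, the first condition alone characterizes the hierarchies which become supersymmetric after adjoining finitely many potentials. The two conditions together force $N\le4$ (Theorem C). To our knowledge, Theorem A, the necessity statements and the bound are new.

The proofs occupy section 2 and borrow two ideas. One is the description of the jet space of a hierarchy as a double coset space, due to Feigin, Frenkel, Enriquez and Ben-Zvi \cite{FF,EF,BF}. We rederive it because our $\K$ is not abelian. The other is that a symmetry is fixed by its linear part when the dispersion law has no resonances, as in \cite{ZS,SW}. Section 3 applies the criterion to known hierarchies. Section 4 contains an $N=3$ hierarchy, a family of $N=4$ hierarchies, and systems with potentials for arbitrarily large $N$.

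\section{Symmetries of the DS reduction}

We work over $\C$. Brackets are supercommutators, $|u|$ is the parity of $u$, and the sign rule is understood in tensor products and transposes. Fields with values in a superalgebra are even, so their components along odd generators anticommute.

\paragraph{Algebraic data}

Let $\G$ be a finite dimensional simple Lie superalgebra, possibly a Lie algebra. Let $\sigma$ be an automorphism of order $m$, and $\G_j$ its eigenspace for $e^{2\pi ij/m}$. We put
\[
\A=\bigoplus_{j\in\mathbb Z}\A^j,\qquad \A^j=\G_j\,w^j,\qquad z=w^m .
\]
A loop superalgebra graded by $d_1=c\lambda\partial_\lambda+\ad H$, $c>0$, takes this form when each $Y\lambda^n$ of grade $j$ is rewritten as $Yw^j$. The same construction applied to ${\rm Der}\,\G$ gives $\tilde\A\supset\A$. Setting $w=1$ shows that the graded derivations of $\A$ commuting with $z$ are exactly the graded elements of $\tilde\A$.

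Let $\Lambda=Ew^p\in\A^p$, with $p>0$, $E\ne0$ even and $\ad E$ diagonalizable. Then $\A=\K\oplus\M$, where $\K$ and $\M$ are the kernel and the image of $\ad\Lambda$. Their values at $w=1$ are denoted by $\lv$ and $\mathfrak m$. The elements $\Lambda_n=z^n\Lambda$, $n\in\mathbb Z$, lie in the center $\mathcal Z$ of $\K$. Since $\mathfrak m+[\mathfrak m,\mathfrak m]$ is a nonzero ideal of $\G$,
\begin{equation}
\A=\M+[\M,\M].\label{gen}
\end{equation}

We assume that $\A^0=\alpha^0\oplus\beta^0$ is a sum of subalgebras with $\beta^0\subset\K$. We set $\alpha=\alpha^0\oplus\A^{>0}$ and $\beta=\beta^0\oplus\A^{<0}$, with projectors $P_\alpha$, $P_\beta$. The gauge algebra is a finite dimensional graded subspace $\nn\subset\A^{<0}$ such that
\[
\pp=\alpha\oplus\nn\ \mbox{ is a subalgebra},\qquad \nn\cap\K=0 .
\]
In the notation of \cite{DG}, where moreover $\beta^0\subset\mathcal Z$, modified systems have $\nn=0$ and KdV type systems have $\nn=\A^{<0}_0$.

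\paragraph{The hierarchy}

We recall the standard construction \cite{DS,GHM,DFG,DG}. The Lax operator is
\[
L=\partial-\Lambda+q(x),\qquad q\in\pp^{<p},
\]
taken modulo conjugation by $\exp\nn$. Each gauge class has a unique representative with $q\in V$, where $V$ is a fixed graded complement of $[\Lambda,\nn]$ in $\pp^{<p}$. There is a unique formal series $F\in\M^{<0}$ such that
\[
e^FLe^{-F}=\partial-\Lambda+h,\qquad h\in\K^{<p},
\]
and the components of $F$ and $h$ are differential polynomials in $q$. Any element of $G_-=\exp\A^{<0}$ bringing $L$ to this form is $e^F$ multiplied on the left by an element of $\exp\K^{<0}$. For even $b\in\mathcal Z^{>0}$, the commuting flows are
\begin{equation}
\partial_bL=[P_\alpha B_b,L]=[L,P_\beta B_b],\qquad B_b=e^{-F}be^F.\label{flow}
\end{equation}
We write $\partial_n$ for $\partial_{\Lambda_n}$.

As usual, the fields along the kernel are removed by the constraint
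\begin{equation}
h\in\kl,\qquad \kl=\K\cap\beta=\beta^0\oplus\K^{<0}.\label{con}
\end{equation}
It is preserved by infinitesimal conjugations with values in $\beta$, hence by gauge transformations and by the flows. The difference $h^j-P_\K q^j$ involves only the $q^i$ with $i>j$, and $P_\K$ maps $V^j$ onto $\K^j/\kl^j$ for $0\le j<p$. So (\ref{con}) expresses some of the fields as differential polynomials in the others. The remaining fields freely generate a differential algebra $\V$, which with its flows we call the \emph{local hierarchy}. It is graded by the weight, equal to $p-j$ for $q^j$ and to $p$ for $\partial$. The unconstrained system is treated at the end of this section.

\paragraph{Potentials}

Let $\kappa$ be a graded subalgebra of finite codimension in $\kl$ which contains $\beta^0$, and let $\mathcal O=\exp(\kappa^{<0})\backslash G_-$. Consider the pairs $(L,\xi)$, with $\xi(x)\in\mathcal O$, such that
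\begin{equation}
gLg^{-1}\in\partial-\Lambda+\kappa\quad\mbox{for a representative $g$ of $\xi$}.\label{pair}
\end{equation}
The algebra $\beta$ acts on $\mathcal O$ from the right, $\A^{<0}$ by multiplication and $\beta^0$ by conjugation. We write $\xi\cdot y$ for the tangent vector defined by $y\in\beta$. Gauge transformations send $(L,\xi)$ to $(\gamma^{-1}L\gamma,\xi\gamma)$, and the flows are extended by $\partial_b\xi=\xi\cdot P_\beta B_b$.

Let $\V_\kappa$ be the algebra of gauge invariant polynomials in the jets of such pairs. For $\kappa=\kl$ it is $\V$. In general $g=\phi e^F$ with $\phi\in\exp\K^{<0}$, and (\ref{pair}) reads $\phi h\phi^{-1}-\phi'\phi^{-1}\in\kappa$. Thus $\V_\kappa$ is obtained from $\V$ by adjoining $\dim(\kl/\kappa)$ potentials, whose $x$-derivatives are prescribed polynomials. We call it a \emph{finite extension} of the hierarchy.

A \emph{symmetry} is a derivation of $\V_\kappa$ commuting with all $\partial_n$, $n\ge0$. We shall see that $\partial_0=\partial$. The symmetries of $\V$ are therefore the polynomial evolutionary symmetries with no explicit dependence on $x$ or on the times. Since $\V_\kappa$ is finitely generated as a differential algebra, each symmetry is a finite sum of symmetries of definite weight. We say that $\V_\kappa$ has $N$ \emph{supersymmetries} if there are odd symmetries $Q_1,\dots,Q_N$ with $[Q_i,Q_j]=2\delta_{ij}\partial$.

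\paragraph{The double coset}

Let $U$ be the enveloping algebra of $\A$, with its usual coproduct. We introduce the quotient coalgebra
\[
\pi:U\longrightarrow\mathcal C=U/(\kappa U+U\pp).
\]

\noindent{\bf Lemma 1.} {\it The algebra $\V_\kappa$ is the graded dual of $\mathcal C$. The flow $\partial_b$ is the transpose of left multiplication by $b$, and $\partial_0=\partial$.}

\medskip\noindent{\it Proof.}
The element $R=g^{-1}\Lambda g$ depends only on $\xi$, and
\[
g^{-1}(\partial-\Lambda+h)g=\partial-R+y,\qquad y=g^{-1}g'+g^{-1}hg .
\]
Hence (\ref{pair}) says exactly that $y=L-\partial+R$ lies in $\beta$ and that $\xi'=\xi\cdot y$. The requirement $q\in\pp$ says that $\nu=y-P_\beta R$ lies in $\nn$. So the pairs $(L,\xi)$ are given by
\begin{equation}
L=\partial-P_\alpha R+\nu,\qquad \xi'=\xi\cdot(P_\beta R+\nu).\label{ode}
\end{equation}
As formal series in $x$, they are freely parametrized by $\xi(0)$ and $\nu(x)$.

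A gauge transformation replaces $\xi(0)$ by $\xi(0)\gamma(0)$, and $\nu$ by $\gamma^{-1}\gamma'+P_\beta(\gamma^{-1}(L-\partial)\gamma)$. For each value of $\gamma(0)$, exactly one of them achieves $\nu=0$. All these operations are polynomial in the Taylor coefficients. Therefore $\V_\kappa$ is the algebra of $\nn$-invariant polynomials on $\mathcal O$, and (\ref{ode}) gives $\partial=\partial_0$ on it.

The stabilizer in $\beta$ of the base point $o\in\mathcal O$ is $\kappa$. Define a pairing by $\langle f,e^y\rangle=f(o\,e^y)$, for even $y\in\beta$ with nilpotent coefficients. By Taylor's formula, it identifies $\C[\mathcal O]$ with the graded dual of the coalgebra $U(\beta)/\kappa U(\beta)$. The $\nn$-invariants are the elements vanishing on $U(\beta)\nn$. Since $\A=\beta+\pp$ and $\beta\cap\pp=\nn$, the Poincar\'e-Birkhoff-Witt (PBW) theorem gives $U(\beta)/U(\beta)\nn=U/U\pp$. This proves the first claim. Finally, for $g=e^y$,
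\begin{equation}
b\,g\equiv g\,P_\beta(g^{-1}bg)\pmod{U\alpha},\label{left}
\end{equation}
and the coefficients of such $g$ span $U(\beta)$. Hence $\langle\partial_bf,u\rangle=\langle f,bu\rangle$. $\Box$

\medskip
We shall use three properties of $\mathcal C$.
\begin{itemize}
\item[(P1)] Its space of primitive elements is $W=\pi(\A)\simeq\A/(\kappa\oplus\pp)$. Indeed $\kappa\cap\pp=0$, so PBW symmetrization identifies $\mathcal C$ with the symmetric coalgebra on a complement of $\kappa\oplus\pp$.
\item[(P2)] The map $\pi:\M^j\to W^j$ is bijective for $j\ll0$, because then $\kappa^j=\K^j$ and $\pp^j=0$.
\item[(P3)] If $u_2$ has positive grade, then $\pi(u_1u_2)=0$, because $U/U\pp$ vanishes in positive grades.
\end{itemize}

\noindent{\bf Lemma 2.} {\it (a) If $a\in\tilde\A$ commutes with $\Lambda$ and $\pi([a,\M])=0$, then $a=0$.
(b) Let $y\in\A$. If $\pi(Uy)=0$ then $y\in\pp$. If $\pi(yU)=0$ then $y\in\kappa$.}

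\medskip\noindent{\it Proof.}
We may take $a$ and $y$ graded. In (a) we have $[a,\M]\subset\M$, so $a$ kills $\M^j$ for $j\ll0$ by (P2). As it commutes with $z$, it kills $\M$, and $a=0$ by (\ref{gen}).

In (b), (P1) gives $y=y_1+y_2$ with $y_1\in\kappa$, $y_2\in\pp$. If $\pi(Uy)=0$, then $\pi(Uy_1)=\pi(y_1U)=0$, and $y_1=0$ by (a). Suppose now that $\pi(yU)=0$. Left multiplication by each $\Lambda_n$, $n\in\mathbb Z$, is well defined on $\mathcal C$, so $\pi([\Lambda_n,y])=0$. Taking $n\ll0$ and using (P2), we get $y\in\K$, hence $y_2\in\K$. Now $\pi(y_2U)=\pi(Uy_2)=0$, and $y_2=0$ by (a). $\Box$

\paragraph{Absence of resonances}

Fix $0\le n<n'$. The operators $D=\ad\Lambda_n$ and $D'=\ad\Lambda_{n'}$ have grades $l=p+nm$ and $l'=p+n'm$. They act on $W$, where they agree with left multiplication, and on $\M^{\otimes s}$ by the Leibniz rule. The \emph{tails} of a tensor $x_1\otimes\dots\otimes x_s$, with $x_i\in\M^{j_i}$, are the numbers $j_i+\dots+j_s$, $1\le i\le s$.

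\medskip\noindent{\bf Lemma 3.} {\it Let $s\ge2$, and let the linear map $f:\M^{\otimes s}\to W$ commute with $D$ and $D'$. If $f$ vanishes on all tensors having a tail larger than some constant $C$, then $f=0$.}

\medskip\noindent{\it Proof.}
The operator $\Pi=\prod_\mu(D^{l'}-\mu^{l'-l}D'^{\,l})$, where $\mu$ runs over the nonzero eigenvalues of $\ad E$, vanishes on $\A$, hence on $W$. Thus $f\circ\Pi=0$.

Extend $f$ by zero using $\mathfrak m[w^{\pm1}]=\bigoplus_{i=0}^{m-1}w^i\M$; the hypotheses still hold. Fix eigenvectors $e_1,\dots,e_s\in\mathfrak m$ of $\ad E$, with eigenvalues $\mu_i\ne0$. Identify $e_1w^{j_1}\otimes\dots\otimes e_sw^{j_s}$ with the monomial $w_1^{j_1}\cdots w_s^{j_s}$. Then $\Pi$ is multiplication by
\[
\prod_\mu\Big[\Big(\sum_i\mu_iw_i^l\Big)^{l'}-\mu^{l'-l}\Big(\sum_i\mu_iw_i^{l'}\Big)^{l}\Big].
\]
This polynomial is nonzero. In each factor, the monomial $w_1^{l(l'-1)}w_2^l$ occurs in the first term but not in the second, since $0<l<l'$.

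Choose positive reals $t_1,\dots,t_s$, linearly independent over $\mathbb Q$, and give a monomial the height $\sum_it_i(j_i+\dots+j_s)$. Distinct monomials have distinct heights, and $f$ kills those of height larger than $C\sum t_i$. Dividing $\Pi$ by its lowest term gives $1-\Omega$, where all monomials of $\Omega$ have positive height. Hence $f(u)=f(\Omega^ku)$ for every monomial $u$ and every $k$, and this vanishes for large $k$. $\Box$

\paragraph{The symmetry algebra}

Let $\mathcal S$ be the Lie superalgebra of pairs $(a,c)\in\tilde\A\oplus\tilde\A$ such that
\begin{equation}
a-c\in\A,\qquad[a,\Lambda]=0,\qquad[a,\kappa]\subset\kappa,\qquad[c,\pp]\subset\pp .\label{S}
\end{equation}
The pairs with $a-c\in\A$ are represented on $U$ by the coderivations
\[
Y_{a,c}(u)=au-(-1)^{|a||u|}uc=[a,u]+(-1)^{|a||u|}u(a-c).
\]
For $y\in\A$ one has
\[
Y_{a,c}(yu)=[a,y]u\pm yY_{a,c}(u),\qquad Y_{a,c}(uy)=Y_{a,c}(u)y\pm u[c,y].
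\]
By Lemma 2(b), $Y_{a,c}$ descends to $\mathcal C$ if and only if the last two conditions in (\ref{S}) hold. For $(a,c)\in\mathcal S$ it also commutes with left multiplication by $\Lambda_n$. Minus its transpose is then a symmetry, which we call $X_{a,c}$. For instance, $X_{b,0}=-\partial_b$.

\medskip\noindent{\bf Theorem A.} {\it The map $(a,c)\mapsto X_{a,c}$ is an isomorphism from $\mathcal S/(\kappa\oplus\pp)$ onto the Lie superalgebra of all symmetries of $\V_\kappa$. Moreover, a derivation of weight $r\ge0$ which commutes with $\partial$ and with a single flow $\partial_n$, $n\ge1$, is a symmetry.}

\medskip\noindent{\it Proof.}
Clearly $\kappa\oplus\pp$ acts trivially. If $X_{a,c}=0$, evaluation at $u=1$ gives $a-c\in\kappa+\pp$. Modulo $\kappa\oplus\pp$ we may then assume $a=c$, and Lemma 2(a) gives $a=0$. This proves injectivity.

Let $X$ be a derivation of definite parity and of weight $r$. Suppose that it commutes with $\partial_n$ and $\partial_{n'}$, where $0\le n<n'$ and $p+nm+r>0$. We show that $X=X_{a,c}$ for some $(a,c)\in\mathcal S$. Both remaining claims follow, by taking $n$ large or $n=0$.

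The operator $Y$ whose transpose is $-X$ is a coderivation of $\mathcal C$ of grade $r$. It commutes with left multiplication by $\Lambda_n$ and $\Lambda_{n'}$. The element $Y\pi(1)$ is primitive, so it equals $\pi(v)$ for some $v\in\A^r$ with the parity of $X$. Define
\[
\Phi(u)=Y\pi(u)-(-1)^{|v||u|}\pi(uv).
\]
Then $\Phi(1)=0$ and $\Delta\Phi=(\Phi\otimes\pi+\pi\otimes\Phi)\Delta$. We have $\Phi(\Lambda_nu)=\Lambda_n\Phi(u)$. We also have $\Phi(u\Lambda_n)=0$ by (P3), because $\Lambda_nv$ has positive grade. The same holds for $n'$. So $\Phi$, like $\pi$, carries $D$ and $D'$ into left multiplication by $\Lambda_n$ and $\Lambda_{n'}$.

\smallskip
\emph{Step 1: the linear part.} The map $\Phi$ sends $\M$ to primitive elements. By (P1) and (P2), for $j\ll0$ there is a unique map $T:\M^j\to\M^{j+r}$ with $\Phi=\pi T$. It commutes with $D$ and $D'$ in sufficiently negative grades. Since $D$ is invertible on $\M$, the formula $Tx=D^kTD^{-k}x$, $k\gg0$, extends $T$ to all of $\M$. The extension commutes with $D$ and $D'$, and $\Phi=\pi T$ on $\M$.

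\smallskip
\emph{Step 2: the linear part determines $\Phi$.} Let $\mathcal T$ be the tensor algebra of $\M$, with $\M$ primitive. The natural map $\rho:\mathcal T\to U$ is onto by (\ref{gen}). Extend $T$ to a derivation of $\mathcal T$, which is also a coderivation, and put $f=\Phi\rho-\pi\rho T$. Then
\[
\Delta f=(f\otimes\pi\rho+\pi\rho\otimes f)\Delta ,
\]
and $f$ vanishes on $\C\oplus\M$. If $f$ vanishes on tensors of length less than $s$, this identity shows that it maps $\M^{\otimes s}$ into $W$. It commutes with $D$ and $D'$. By (P3) it kills tensors with a tail larger than $|r|$. Lemma 3 and induction on $s$ give
\begin{equation}
\Phi\rho=\pi\rho T.\label{key}
\end{equation}

\emph{Step 3: $T$ extends to a derivation of $\A$.} The Lie subalgebra of $\mathcal T$ generated by $\M$ is stable under $T$, and $\rho$ maps it onto $\A$. Let $t$ be an element of it with $\rho(t)=0$, and put $y=\rho(Tt)\in\A$. Applying (\ref{key}) to $t't$ and to $tt'$, for all $t'\in\mathcal T$, gives $\pi(Uy)=\pi(yU)=0$. By Lemma 2(b), $y\in\pp\cap\kappa=0$. Hence $T$ descends to a derivation $\delta$ of $\A$, and $\Phi=\pi\delta$ on $U$.

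\smallskip
\emph{Step 4: $\delta$ belongs to $\tilde\A$.} On $\M$, $\delta$ commutes with $D'D^{-1}=z^d$, where $d=n'-n$. By (\ref{gen}) it commutes with $z^d$ on $\A$. The operator $\chi=[\delta,z]$ satisfies $\chi[x,y]=[\chi x,y]$, so
\[
\chi z[x,y]=[\chi x,zy]=z\chi[x,y].
\]
As $\A=[\A,\A]$, $\chi$ commutes with $z$. Then $0=[\delta,z^d]=dz^{d-1}\chi$, so $\chi=0$ and $\delta$ is an element $a$ of $\tilde\A$. Since $T$ commutes with $D$, the element $[a,\Lambda_n]$ commutes with $\M$, and therefore $[a,\Lambda]=0$.

Put $c=a-v$. We have shown that $Y\pi=\pi Y_{a,c}$. In particular $Y_{a,c}$ descends to $\mathcal C$, so $(a,c)\in\mathcal S$ and $X=X_{a,c}$. $\Box$

\paragraph{Supersymmetry}

From now on $\G$ is basic classical: $sl(r|s)$ with $r\ne s$, $psl(n|n)$ with $n\ge2$, $osp(r|2s)$, $D(2,1;a)$, $G(3)$ or $F(4)$. All odd derivations of these superalgebras are inner \cite[Prop.~5.1.2]{Kac}. A \emph{Clifford system} of rank $N$ is a family of odd elements $\Psi_1,\dots,\Psi_N\in\alpha$, not necessarily graded, with
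\[
[\Psi_i,\Psi_j]=2\delta_{ij}\Lambda .
\]
The Jacobi identity implies $\Psi_i\in\K$.

\medskip\noindent{\bf Theorem B.} {\it (i) The local hierarchy has $N$ supersymmetries if and only if there is a Clifford system of rank $N$ with
\begin{equation}
[\Psi_i,\kl]\subset\kl .\label{loc}
\end{equation}
The supersymmetries can be chosen of weight $p/2$ if and only if the $\Psi_i$ can be chosen of grade $p/2$.

(ii) Some finite extension has $N$ supersymmetries of weight $p/2$ if and only if there is a Clifford system of rank $N$ and grade $p/2$ which commutes with $\beta^0$.}

\medskip
When $\beta^0\subset\mathcal Z$, the last requirement is automatic. For $N=1$, the condition in (ii) is then precisely that of \cite{DG}.

\medskip\noindent{\it Proof.}
If a Clifford system normalizes $\kappa$, the operators $Q_j=\sqrt{-1}\,X_{\Psi_j,0}$ are supersymmetries of $\V_\kappa$. Conversely, Theorem A shows that any supersymmetries have the form $Q_j=\sqrt{-1}\,X_{a_j,c_j}$. Here the $a_j$ are odd, so they lie in $\K$. They normalize $\kappa$ and satisfy
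\begin{equation}
[a_i,a_j]-2\delta_{ij}\Lambda\in\kappa .\label{modk}
\end{equation}
In the local case $\K=\kl\oplus(\K\cap\alpha)$, so we may take $a_j\in\alpha$. For any $\kappa$, if $Q_j$ has weight $p/2$ we may take $a_j\in\A^{p/2}$, and then $[a_j,\beta^0]\subset\kappa\cap\A^{>0}=0$. In both situations the left side of (\ref{modk}) lies in $\kappa\cap\alpha=0$. This proves (i) and the necessity in (ii).

Given a Clifford system as in (ii), define
\begin{equation}
\kappa=\{y\in\kl\ :\ \ad\Psi_{i_1}\cdots\ad\Psi_{i_k}\,y\in\kl\ \mbox{ for all } k,\ i_1,\dots,i_k\}.\label{ext}
\end{equation}
By the Leibniz rule this is a graded subalgebra. It contains $\beta^0$ and is normalized by the $\Psi_i$. On $\K$ the operators $\ad\Psi_i$ anticommute and have square zero, so any product of more than $N$ of them vanishes. Thus $\kappa\supset\K^{<-Np/2}$, and $\kappa$ has finite codimension. $\Box$

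\medskip
The transformations can be made explicit. Let $\epsilon$ be an odd constant and $B=g^{-1}\epsilon\Psi_i\,g$. By (\ref{left}), up to a constant factor, $\delta\xi=\xi\cdot P_\beta B$. In the gauge $\nu=0$ this gives $\delta L=P_\alpha[P_\beta B,R]$. Since $\Psi_i$ normalizes $\kappa$, we have $[B,L]\in\beta$, and hence
\begin{equation}
\delta L=[P_\alpha B,L].\label{susy}
\end{equation}
For the local hierarchy one takes $g=e^F$.

\paragraph{The number of supersymmetries}

Condition (\ref{loc}) limits the rank of a Clifford system, whatever the gradation and the splitting.

\medskip\noindent{\bf Theorem C.} {\it If the local hierarchy has $N$ supersymmetries, then $N\le4$. Unless $\G=psl(n|n)$, one has $N\le2$.}

\medskip\noindent{\it Proof.}
Let $\Psi_i$ be given by Theorem B(i).

\smallskip
\emph{Exceptional superalgebras.} At $w=1$, the $\Psi_i$ are linearly independent odd elements of $\lv$. Choose a Cartan subalgebra containing $E$, and identify it with its dual by the invariant form. Let $\Sigma$ be the set of odd roots orthogonal to $E$. Root spaces have dimension one, so $N\le|\Sigma|$. Since $E$ is the square of an odd element of $\lv$, it lies in the span of $\Sigma$. The form is therefore degenerate on this span.

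Suppose that $\Sigma$ contains two non-proportional roots. For $G(3)$ and $F(4)$, the real span of all roots is Lorentzian and the odd roots are null or timelike. The real span of $\Sigma$ then contains a timelike vector, so it is nondegenerate. For $D(2,1;a)$, the odd roots are $\pm\varepsilon_1\pm\varepsilon_2\pm\varepsilon_3$, where the $\varepsilon_i$ are orthogonal and have nonzero squares adding up to zero. Two non-proportional odd roots are null and have nonzero scalar product. So $\Sigma$ spans a nondegenerate plane or the whole space. Both cases are contradictory, and $|\Sigma|\le2$.

\smallskip
\emph{Matrix superalgebras.} Assume $N\ge3$. The form $(a,b)=\str ab$ is nondegenerate on $\G$, hence on $\lv$; we extend it bilinearly over $\C[w^{\pm1}]$. Choose an even $\eta\in\lv$ with $(\eta,E)=1$ and orthogonal to $\lv\cap\G_j$ for $j\not\equiv p \pmod m$. Put
\[
y=\eta w^{-p},\qquad u_{ijk}=[\Psi_i,[\Psi_j,[\Psi_k,y]]]\in\lv[w^{\pm1}].
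\]
We claim that $u_{ijk}$ contains no positive power of $w$. For $x\in\K$ of definite parity,
\[
(u_{ijk},x)=\pm\big(y,[\Psi_k,[\Psi_j,[\Psi_i,x]]]\big)\in\C[z^{\pm1}].
\]
So the coefficient of $w^d$ in $u_{ijk}$ can pair nontrivially only with $\lv\cap\G_{-d}$. If $d>0$ and $x\in\K^{-d}$, the triple bracket on the right lies in $\kl\subset\A^{\le0}$ by (\ref{loc}). The right side then has no constant term. The coefficient of $w^d$ is thus orthogonal to all of $\lv$, which proves the claim.

We now pass to the defining representation. For $psl(n|n)$, we lift $E$ and $\eta$ to $sl(n|n)$, and the odd elements lift uniquely. The matrix $E$ is diagonalizable, and the lifts of elements of $\lv$ commute with it because $\ad E$ is semisimple. Regard $w$ as a large complex number. On the eigenspace $H_\mu$ of $E$ with eigenvalue $\mu$,
\[
\Psi_i\Psi_j+\Psi_j\Psi_i=2(S_\mu)_{ij},\qquad S_\mu=\mu w^p\,\mathbf 1_N+S(w).
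\]
Here $S(w)$ is a symmetric matrix independent of $\mu$, and $S=0$ unless $\G=psl(n|n)$.

Fix $\mu$ such that $\tau_\mu=\str(\eta|_{H_\mu})\ne0$. By Takagi's factorization \cite{HJ}, a unitary change of basis makes the bilinear form $S_\mu$ diagonal, with its singular values $s_1\ge\dots\ge s_N\ge0$ as entries. Let $\phi_1,\phi_2,\phi_3$ be the first three of the corresponding combinations of the $\Psi_i$, restricted to $H_\mu$. They anticommute, and $\phi_a^2=s_a$. On $H_\mu$ put
\[
u=[\phi_1,[\phi_2,[\phi_3,y]]],\qquad \Xi=\phi_1\phi_2\phi_3,\qquad s=s_1s_2s_3 .
\]
By the claim, $u$ stays bounded as $w\to\infty$. The operators $\ad\phi_a$ anticommute and have square zero, so $u$ anticommutes with each $\phi_a$. Since $\Xi^2=-s$, it follows that $(u\Xi)^2=s\,u^2$. The eigenvalues of the even matrix $u\Xi$ are therefore $O(\sqrt s)$, and so is its supertrace. On the other hand $[\phi_3,[\phi_2,[\phi_1,\Xi]]]=8s$, and invariance of the supertrace gives
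\[
\str(u\Xi)=\pm8s\,\tau_\mu w^{-p}.
\]
Comparing the two, we find $s=O(|w|^{2p})$, whence
\begin{equation}
s_3=O(|w|^{2p/3})\qquad\mbox{whenever }\tau_\mu\ne0 .\label{sing}
\end{equation}

As $\sum\mu\tau_\mu=1$, some $\mu\ne0$ has $\tau_\mu\ne0$. If $S=0$, then $s_3=|\mu w^p|$, contradicting (\ref{sing}). Thus $\G=psl(n|n)$. In that case $\sum\tau_\mu=0$, so (\ref{sing}) holds for two distinct eigenvalues $\mu,\mu'$. Each of $S_\mu$, $S_{\mu'}$ has norm $O(|w|^{2p/3})$ on a subspace of codimension two in $\C^N$. If $N\ge5$, these subspaces share a nonzero vector. This is impossible for large $w$, since $S_\mu-S_{\mu'}=(\mu-\mu')w^p\,\mathbf 1_N$. $\Box$

\paragraph{The unconstrained system}

Keeping the fields along the kernel does not produce more supersymmetry. Let $\V_{\rm full}$ be the algebra of differential polynomials in $q\in V$. Let $J$ be the ideal generated by the fields and their derivatives, and $I\subset J$ the differential ideal of the constraint (\ref{con}). We show that \emph{every derivation $X$ of $\V_{\rm full}$ which commutes with $\partial_0$ and preserves $J$ also preserves $I$.} Supersymmetries of the unconstrained system which fix the vacuum $q=0$ therefore descend to $\V$. They are subject to the necessary condition in Theorem B(i) and to Theorem C.

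In the DS gauge, $\partial_0L=[L,y]$ for some $y\in\beta$ with coefficients in $J$. Conjugation by $e^F$ gives $\partial_0h=[\partial-\Lambda+h,k]$, again with $k\in\beta$ and coefficients in $J$. The highest component of $P_\M k$ must commute with $\Lambda$, so $P_\M k=0$ and $k\in\kl$. Hence $\partial_0h\equiv[P_\alpha h,k]$ modulo $\kl$, and $\partial_0I\subset IJ$.

The derivation $X$ induces a $\V_{\rm full}$-linear map $\bar X:I\to\V$. Let $\bar J$ be the image of $J$ in $\V$, and suppose that $\bar X(I)\subset\bar J^s$, which holds for $s=1$. For $\varphi\in I$,
\[
\partial\bar X\varphi=\partial_0\bar X\varphi=\bar X\partial_0\varphi\in\bar J^{s+1}.
\]
Since $\partial$ is injective on differential polynomials homogeneous of degree $s\ge1$, we get $\bar X(I)\subset\bar J^{s+1}$. By induction $\bar X=0$, as required.

\medskip\noindent{\it Remark.}
For $\beta^0=0$, the sufficiency of (\ref{loc}) for locality is essentially Lemma 4 of \cite{MM}, and the potentials are components of the non-local dressing used there. The necessity of (\ref{loc}) does not conflict with the superspace construction of \cite{DG}. The odd Lax operator of that paper corresponds to the connection $P_\alpha B$ in (\ref{susy}). When (\ref{loc}) fails, this connection depends on the potentials, so the superfield is not a function of the fields of $\V$. Our results also assume that $\G$ is simple. They do not cover the non-simple algebras proposed for higher $N$ in \cite{AGYZ}.

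\section{Examples}

\subsection{Hierarchies with $\Lambda$ of grade two}

Suppose that $p=2$ and that the odd elements of $\A$ are those of odd grade. For $\Psi\in\K^1$, condition (\ref{loc}) becomes
\begin{equation}
[\Psi,\K^{-1}]\subset\beta^0,\qquad[\Psi,\beta^0]=0.\label{one}
\end{equation}
Suppose also that
\begin{equation}
\mbox{some element of $\K^{-2}$ acts injectively on the odd part of $\K$.}\label{inj}
\end{equation}
Then no nonzero odd element of $\K$ of grade three or more normalizes $\kl$. Since the normalizer is graded, a Clifford system satisfying (\ref{loc}) must lie in $\K^1$.

\paragraph{The $N=1$ KdV hierarchy}
For $osp(2|2)^{(2)}$ with the principal gradation \cite{IK}, one has $\lv\simeq gl(1|1)$, $\K^0=0$ and $\K^1=\C\Psi$. The whole even part of $\lv$ occurs in grade $-2$. So (\ref{one}) and (\ref{inj}) hold, and the maximal value of $N$ is one.

\paragraph{The two $N=2$ series}
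Let $\Gamma={\rm diag}(1,-1,1,\dots)$ be the parity matrix. In both series of \cite{DG}, the elements $\Psi$ and $\sqrt{-1}\,\Gamma\Psi$ form a Clifford system of grade one.

In the first series, $\G=psl(n|n)$, $\K^0=0$ and $\dim\K^1=2$. Condition (\ref{one}) is trivial, and (\ref{inj}) holds for $\Gamma\Lambda^{-1}$. So the two known supersymmetries cannot be increased to three.

In the second series, $\G=sl(n|n-1)$, $\lv=s(gl(1|1)^{n-1}\oplus gl(1))$ and $\beta^0=\mathcal Z^0$. The bracket of two odd elements of $\lv$ is central in $\lv$, so (\ref{one}) holds. By Theorem C the maximal value is again $N=2$.

\subsection{Hierarchies without local supersymmetry}

\paragraph{The Kupershmidt hierarchy}
This extension of KdV \cite{Kup} comes from $\G=osp(1|2)$, with $\lv=\C E$. There is no Clifford system, hence no supersymmetry. This proves the explanation offered in \cite{DG}.

\paragraph{The super AKNS hierarchies}
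Let $\G=sl(d+1|d)$ and $\beta^0=\nn=0$, and let $E$ be the projector on a subspace $\C^{d|d}$. Then $\lv\simeq gl(d|d)$. We take either $\sigma=1$, $p=1$ as in \cite{AGC}, or $\sigma$ equal to the parity and $p=2$ as in \cite{DG}. In both cases $\Lambda$ is the square of an odd element.

An odd element of $\K^r$, $r>0$, which satisfies (\ref{loc}) has zero bracket with $\K^{-r}$, hence with the whole odd part of $\lv$. It therefore vanishes. Elements of grade zero cannot square to $\Lambda$, so there is no local supersymmetry. In particular, no choice of generators removes the integrals from the transformations found in \cite{AGC}.

\section{Other examples}

\subsection{$N=3$ and $N=4$ hierarchies}

Let $\G=psl(n|n)$, written in $n\times n$ blocks, and let $\sigma$ be the parity. Then $\A^0=sl(n)\oplus sl(n)$. Take $\Lambda=w^2\,{\rm diag}(e,e)$, with $e$ diagonal and not scalar, and let $\mathfrak c$ be the centralizer of $e$ in $gl(n)$. Given a subalgebra $\mathfrak r$ with $sl(n)=\mathfrak r\oplus(\mathfrak c\cap sl(n))$, we choose
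\[
\alpha^0=\mathfrak r\oplus sl(n),\qquad\beta^0=\{{\rm diag}(y,y):y\in\mathfrak c\}/\C\mathbf 1,\qquad\nn=0 .
\]
The space $\K^1$ consists of the elements
\[
\Psi(B,C)=w\begin{pmatrix}0&B\\ C&0\end{pmatrix},\qquad B,C\in\mathfrak c .
\]
If $B$ and $C$ are central in $\mathfrak c$, then $\Psi(B,C)$ commutes with $\beta^0$, and
\[
[\Psi(B,C),w^{-2}\Psi(B',C')]={\rm diag}(BC'+B'C,\;BC'+B'C)\in\beta^0 .
\]
So these elements satisfy (\ref{one}).

The Lax operator and the constraint are
\[
L=\partial-\Lambda+[\chi,\Lambda]+q^0,\qquad P_\K\big(q^0+\tfrac12[\chi,[\chi,\Lambda]]\big)\in\beta^0,
\]
with $\chi\in\M^{-1}$ and $q^0\in\alpha^0$. There are $2(n^2-\dim\mathfrak c)$ independent fields of each parity. Formula (\ref{susy}) reads
\[
\delta L=\big[\epsilon\Psi+P_\alpha[\epsilon\Psi,\chi],\,L\big].
\]

Let $\mu_a$ be the distinct eigenvalues of $e$, and $\Pi_a$ its eigenprojectors. Put
\[
\theta_a=\Psi(\Pi_a,\Pi_a),\qquad\bar\theta_a=\sqrt{-1}\,\Psi(\Pi_a,-\Pi_a).
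\]
These elements anticommute pairwise, and $\theta_a^2=\bar\theta_a^2=w^2{\rm diag}(\Pi_a,\Pi_a)$. The identity matrix vanishes in $\G$, so for every index $i$
\begin{equation}
\Lambda=\sum_{a\ne i}(\mu_a-\mu_i)\,\theta_a^2 .\label{shift}
\end{equation}

\paragraph{An $N=3$ hierarchy}
Take $n=3$ and three distinct eigenvalues. Let $\mathfrak r$ be the stabilizer in $sl(3)$ of the line through $(1,1,1)^t$. It has dimension six and contains no nonzero diagonal matrix, so it is a suitable complement. With indices modulo three, set
\[
\Psi_i=\sqrt{\mu_{i+1}-\mu_i}\;\theta_{i+1}+\sqrt{\mu_{i+2}-\mu_i}\;\bar\theta_{i+2}.
\]
Each of the six generators is used once. By (\ref{shift}), this is a Clifford system of rank three.

Rank four is impossible. Condition (\ref{inj}) holds for $w^{-2}{\rm diag}(y,0)$, with $y$ diagonal, traceless and invertible. So an admissible Clifford system lies in the six dimensional space $\K^1$. There, $\Psi(B,C)^2\in\C\Lambda$ means
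\[
\sum_a(\mu_{a+1}-\mu_{a+2})B_{aa}C_{aa}=0 .
\]
This quadratic form is nondegenerate, so its isotropic subspaces have dimension at most three.

We obtain a local hierarchy with twelve even and twelve odd fields, for which the maximal value of $N$ is three. Its field content differs from that of the $N=3$ KdV hierarchy \cite{BIK,KPP}, and we are not aware of an earlier description of it.

\paragraph{A family of $N=4$ hierarchies}
Let $e$ have two eigenvalues, with multiplicities $n_1$ and $n_2$. For $\mathfrak r$ we take the complexification of the solvable factor in the Iwasawa decomposition of $su(n_1,n_2)$. By (\ref{shift}), the elements
\[
\sqrt{\mu_1-\mu_2}\;\theta_1,\quad\sqrt{\mu_1-\mu_2}\;\bar\theta_1,\quad
\sqrt{\mu_2-\mu_1}\;\theta_2,\quad\sqrt{\mu_2-\mu_1}\;\bar\theta_2
\]
form a Clifford system of rank four. The hierarchy has $4n_1n_2$ fields of each parity. The bound of Theorem C is thus attained for every $psl(n|n)$.

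For $n_1=n_2=1$, the triple $(\A,\Lambda,\beta^0)$ is, up to conjugation, the one used in \cite{DG} for the $N=4$ KdV hierarchy \cite{DIK}. Condition (\ref{one}) depends only on this triple, so it accounts for all four supersymmetries of that system. For $n\ge3$, the algebra $\beta^0$ is not abelian, and the hierarchies lie outside the setting of \cite{DG}.

\subsection{Large $N$ with potentials}

We return to the super AKNS data with $\sigma$ equal to the parity, and take $d=2^{r-1}$. The space $\C^{d|d}$ carries $2r$ odd Dirac matrices $\gamma_i$. The elements $\Psi_i=w\gamma_i$ form a Clifford system of grade one. By Theorem B(ii), the finite extension (\ref{ext}) has $N=2r$ supersymmetries, although the local hierarchy has none. So Theorem C does not carry over to finite extensions.

For $r=1$, formula (\ref{ext}) gives $\kappa=\C Ew^{-2}\oplus\K^{<-2}$. Two odd potentials and one even potential then suffice for $N=2$ supersymmetry.

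\end{document}
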